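\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Large off-diagonal perturbations]{Sharp bounds on the rotation of
spectral subspaces under large off-diagonal perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

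\begin{document}

\begin{abstract}
Let the spectrum of a self-adjoint operator consist of two parts at distance
$d$, and let $V$ be an off-diagonal perturbation. We prove that the spectral
subspaces rotate by at most $\pi\norm{V}/(2d)$ in two situations that go beyond
$\norm{V}=d/2$: for arbitrary spectra if
$\norm{V}/d\le\frac2\pi\arctan\sqrt2=0.608\ldots$, and for interlacing simple
eigenvalues in the whole range $\norm{V}<\frac{\sqrt3}{2}d$ in which the gaps
stay open. The bound is attained for every value of $\norm{V}$. In these cases
it is therefore the optimal form of an estimate by Makarov and Seelmann
[arXiv:1007.1575].
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine how far a spectral subspace can be
rotated by an off-diagonal perturbation whose norm exceeds half of the spectral
gap.

Let $A$ be a self-adjoint operator on a separable Hilbert space $\cH$ with
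\[
 \spec(A)=\omega\cup\Omega,\qquad \dist(\omega,\Omega)\ge d>0,
\]
and let $P=\EE_A(\omega)$ be its spectral projection for $\omega$. Let $V$ be a
bounded self-adjoint operator which is off-diagonal, that is,
$PVP=P^\perp VP^\perp=0$. Kostrykin, Makarov and Motovilov \cite{KMM07} showed
that the two parts of the spectrum remain separated if
$\norm V<\frac{\sqrt3}2d$, and that this condition is sharp. One then asks for
the best bound on the maximal angle
\[
 \theta=\arcsin\norm{P-Q},\qquad Q=\EE_{A+V}\bigl(\cO_{d/2}(\omega)\bigr),
\]
where $\cO_{d/2}(\omega)$ is the open $d/2$-neighborhood of $\omega$. If
$\theta<\frac\pi2$, then $\theta$ is the distance from $P$ to $Q$ in the length
metric on the set of projections, see \cite{Brown} and \cite[Theorem 4.3]{MS}.

By estimating the length of the path of spectral projections of $A+\tau V$,
Makarov and Seelmann \cite[Theorem 6.2]{MS} obtained
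\begin{equation}\label{eq:MS}
 \theta\le\frac\pi2\int_0^{\norm V/d}\frac{d\tau}{2-\sqrt{1+4\tau^2}}\,.
\end{equation}
The right-hand side reaches $\frac\pi2$ at $\norm V/d=0.6759\ldots$ Refinements
of this approach moved that point to $0.6928$ \cite{AM14} and to $0.6940$
\cite{S16}. Sharp bounds are known if one of the two sets lies in a single gap
of the other \cite{DK,AM12}; see \cite{BM} for recent estimates in symmetric
norms, and \cite{AM13,S18} for perturbations that are not off-diagonal.

Our principal result is the estimate
\begin{equation}\label{eq:main}
 \theta\le\frac\pi2\,\frac{\norm V}{d}\,,
\end{equation}
which we prove under either of the following assumptions:
\begin{itemize}
\item[(a)] the sets $\omega$ and $\Omega$ are arbitrary, and
 \[
  \norm V\le\fc\,d,\qquad \fc:=\frac2\pi\arctan\sqrt2=0.6081\ldots;
 \]
\item[(b)] $\norm V<\frac{\sqrt3}2d$, and each of the sets $\omega$, $\Omega$
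 consists of simple eigenvalues at mutual distance at least $2d$.
\end{itemize}
The spacing condition in (b) is automatic if the eigenvalues are simple and
belong alternately to $\omega$ and $\Omega$. For every value of $\norm V$ there
is an example of this type in which \eqref{eq:main} is an equality. Hence the
bound is optimal in both cases. In case (b) it also shows that
\[
 \norm{P-Q}<\sin\frac{\pi\sqrt3}{4}=0.9779\ldots,
\]
however close the gaps come to closing.

For $\norm V<d/2$ the off-diagonal structure plays no role in \eqref{eq:main},
see Lemma \ref{lem:general}. The substance of (a) and (b) lies in the range
$\norm V\ge d/2$. There a general perturbation can close the gaps. Moreover,
$\theta$ can exceed $\frac\pi4$, so that estimates for $\sin2\theta$ no longer
bound it from above.

We expect \eqref{eq:main} to hold for arbitrary spectra and all
$\norm V<\frac{\sqrt3}2d$, but we have not proved this. In the cases not
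covered by (a) or (b) we obtain only the weaker estimate
$\theta\le\frac\pi2(\norm V^2/d^2+\frac14)^{1/2}$, which still gives
$\theta<\frac\pi2$.

The plan of the paper is the following.

Section \ref{sec:prel} fixes the notation and reduces the problem to matrices.

In Section \ref{sec:bohr} we adapt H\"ormander's proof of Bohr's inequality to
a nonlinear differential inequality.

In Section \ref{sec:arb} we apply it to a rational function of the angular
operator and prove case (a), see Theorem \ref{thm:a}.

Section \ref{sec:simple} is independent of these two sections. There we show
that the matrix of perturbed eigenvectors is diagonally dominant and deduce a
stronger form of case (b), see Theorem \ref{thm:b}.

Section \ref{sec:opt} contains the extremal example and the estimate for the
remaining cases. Two elementary inequalities are verified in the appendices.

\section{Preliminaries}\label{sec:prel}

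After rescaling we may take $d=1$. The operator $A$ need not be bounded.

\begin{hypothesis}\label{hyp}
Let $A$ be self-adjoint with $\spec(A)=\omega\cup\Omega$ and
$\dist(\omega,\Omega)\ge1$. Put $P=\EE_A(\omega)$ and $J=2P-I$. Let $V$ be a
bounded self-adjoint operator with $JV=-VJ$ and $v:=\norm V<\frac{\sqrt3}2$.
Put $Q=\EE_{A+V}(\cO_{1/2}(\omega))$ and $\theta=\arcsin\norm{P-Q}$.
\end{hypothesis}

By \cite[Theorem 1.3]{KMM07}, and \cite[Proposition 2.5.22]{Tre} for unbounded
$A$, every $\lambda\in\spec(A+V)$ then satisfies
\begin{equation}\label{eq:encl}
 \dist(\lambda,\spec(A))\le\delta:=\sqrt{v^2+\tfrac14}-\tfrac12<\tfrac12\,.
\end{equation}
Thus $Q=\chi(A+V)$ for any bounded continuous function $\chi$ that equals $1$
on the closed $\delta$-neighborhood of $\omega$ and $0$ on that of $\Omega$.

Recall that $\theta<\frac\pi2$ if and only if $\Ran Q$ is the graph of a
bounded operator $X\colon\Ran P\to\Ran P^\perp$, the angular operator. In this
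case $\Ran Q^\perp$ is the graph of $-X^*$, and
\begin{equation}\label{eq:X}
 \norm X=\tan\theta,\qquad X=P^\perp Q\,\bigl(PQ|_{\Ran P}\bigr)^{-1},
\end{equation}
see \cite{KMM03}.

\begin{lemma}\label{lem:red}
Assume Hypothesis \ref{hyp}. There are operators $A_n$, $V_n$ on
finite-dimensional subspaces $\cH_n\subset\cH$ that satisfy Hypothesis
\ref{hyp} with $\omega_n\subset\omega$, $\Omega_n\subset\Omega$ and
$\norm{V_n}\le v$, and for which the differences $P_n-Q_n$, extended by zero,
converge strongly to $P-Q$. In particular, $\theta\le\liminf\theta_n$. If $A$
has an orthonormal basis of eigenvectors, then $A_n$ can be taken to be a
restriction of $A$.
\end{lemma}

\begin{proof}
On each nonempty set $\omega\cap[\frac kn,\frac{k+1}n)$ or
$\Omega\cap[\frac kn,\frac{k+1}n)$, $k\in\Z$, let $f_n$ be constant and equal
to a point of this set. Then $f_n(A)$ has an orthonormal basis of eigenvectors
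and $\norm{f_n(A)-A}\le\frac1n$. If $A$ already has such a basis, take
$f_n(x)=x$ instead. Let $\cH_n$ be spanned by finitely many of these
eigenvectors, chosen so that the projections $E_n$ onto $\cH_n$ tend strongly
to $I$. Let $A_n$ and $V_n$ be the restrictions of $f_n(A)$ and $E_nVE_n$ to
$\cH_n$.

The operators $B_n=f_n(A)+E_nVE_n$ differ from $A+V$ by bounded operators that
tend strongly to zero. Hence $B_n\to A+V$ in the strong resolvent sense, and
$\chi(B_n)\to Q$ strongly. By \eqref{eq:encl}, $\chi(B_n)$ equals $Q_n$ on
$\cH_n$, and it equals $P$ on $\cH_n^\perp$.
\end{proof}

\begin{remark}\label{rem:rat}
For matrices, $\theta$ depends continuously on $V$ and on the eigenvalues of
$A$. When proving upper bounds for $\theta$ we may therefore assume that these
eigenvalues are rational. Indeed, after multiplication by a factor slightly
larger than $1$, they can be moved to nearby rational points without violating
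$\dist(\omega,\Omega)\ge1$.
\end{remark}

\section{A nonlinear Bohr inequality}\label{sec:bohr}

Bohr's inequality states that $\sup|p|\le\frac\pi2\sup|\dot p|$ for
trigonometric sums $p$ without frequencies in $(-1,1)$. It is the origin of the
constant $\frac\pi2$ in the linear theory \cite{BDM,Mc}. We need a version in
which the bound on $\dot p$ depends on $p$. The proof follows H\"ormander's
method \cite{Hor} of counting the intersections with an extremal function.

Let $\psi$ be an even, positive, continuous function on $(-1,1)$, and put
\[
 G(p)=\int_0^p\frac{ds}{\psi(s)},\qquad |p|<1.
\]

\begin{lemma}\label{lem:bohr}
Let $p(t)=\sum_jc_je^{\ii\nu_jt}$ be a real-valued finite sum with rational
frequencies, $|\nu_j|\ge1$. If $|p|<1$ and $|\dot p|\le v\,\psi(p)$ on $\R$,
then $G(|p(0)|)\le\frac\pi2v$.
\end{lemma}

\begin{proof}
We may assume that $p(0)\ge0$. Suppose that $G(p(0))>\frac\pi2w$ for some
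$w>v$. Let $y$ be the $2\pi$-periodic function with $y(t)=w(\frac\pi2-|t|)$ for
$|t|\le\pi$. Since $G$ is odd and increasing, $p_0=G^{-1}\circ y$ is well
defined and continuous, and $p_0(t+\pi)=-p_0(t)$. Thus the frequencies of $p_0$
are odd integers.

Let $n$ be a common denominator of the $\nu_j$. Then $p-p_0$ has period
$2\pi n$ and is orthogonal to $e^{\ii kt/n}$ for all integers $|k|<n$.

The zeros of $p-p_0$ are those of $G\circ p-y$. As $|(G\circ p)'|\le v<w$, this
function is strictly monotone on every interval $[k\pi,(k+1)\pi]$. On
$[-\pi,\pi]$ it takes its minimum at $0$, so it is positive there. Hence
$p-p_0$ has at most $2n-2$ zeros per period.

This contradicts the Sturm--Hurwitz theorem (see, e.g., \cite[Section 1]{EN}).
Indeed, there is a real linear combination of the $e^{\ii kt/n}$, $|k|<n$, that
changes sign exactly where $p-p_0$ does, and it cannot be orthogonal to
$p-p_0$.
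\end{proof}

\begin{corollary}\label{cor:bohr}
Let $A$ be a Hermitian matrix with rational eigenvalues, and let $\omega$,
$\Omega$ and $J$ be as in Hypothesis \ref{hyp}. Let $H$ be a Hermitian matrix
with $JH=-HJ$ and $\norm H<1$. If
\[
 |\langle\ii[A,H]\xi,\xi\rangle|\le v\,\psi(\langle H\xi,\xi\rangle)
 \quad\text{for all unit vectors }\xi,
\]
then $G(\norm H)\le\frac\pi2v$.
\end{corollary}

\begin{proof}
Choose a unit vector $\xi$ with $|\langle H\xi,\xi\rangle|=\norm H$, and put
$\xi_t=e^{-\ii tA}\xi$ and $p(t)=\langle H\xi_t,\xi_t\rangle$. Since $H$ is
off-diagonal, the frequencies of $p$ have the form $\pm(x-y)$ with
$x\in\omega$ and $y\in\Omega$. Moreover,
$\dot p(t)=\langle\ii[A,H]\xi_t,\xi_t\rangle$. Now apply Lemma \ref{lem:bohr}.
\end{proof}

\section{Arbitrary spectral disposition}\label{sec:arb}

To obtain a sharp result from Corollary \ref{cor:bohr} we need a function $H$
of the angular operator for which noncommutativity causes no loss. The next
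lemma provides it. In this section
\[
 h(t)=\frac{2t}{1+t^2},\qquad
 \varphi(p)=\frac32\sqrt{1-p^2}-\frac12(1-p^2).
\]
Note that $h$ is an increasing bijection of $[-1,1]$ and that
\begin{equation}\label{eq:phih}
 \varphi(h(t))=\frac{(1-t^2)(1+2t^2)}{(1+t^2)^2}
 =\frac{1+t^2-2t^4}{(1+t^2)^2},\qquad |t|\le1.
\end{equation}

\begin{lemma}\label{lem:jensen}
Let $T$ and $V$ be Hermitian matrices with $\norm T<1$, and put
$D=(I+T^2)^{-1}$. Then every unit vector $\xi$ satisfies
\begin{equation}\label{eq:jensen}
 \bigl|\langle D(V+TVT-2T^2VT^2)D\xi,\xi\rangle\bigr|
 \le\norm V\,\varphi\bigl(\langle h(T)\xi,\xi\rangle\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Define $s\in(-1,1)$ by $h(s)=\langle h(T)\xi,\xi\rangle$, and put
\[
 m=2-s^2-s^4>0,\qquad g(t)=\frac{2t^2-st-s^2}{\sqrt m}\,.
\]
For real $z_0,z_1,z_2$ let $z=(2z_2-sz_1-s^2z_0)/\sqrt m$. By the
Cauchy--Schwarz inequality,
\[
 4z_2^2=(s^2z_0+sz_1+\sqrt m\,z)^2\le2(z_0^2+z_1^2+z^2).
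\]
So the quadratic form $z_0^2+z_1^2-2z_2^2+z^2$ is a sum of squares of real
linear forms in $z_0,z_1,z_2$. After polarization this gives real polynomials
$g_j$ with
\[
 1+tt'-2t^2t'^2=\sum_jg_j(t)g_j(t')-g(t)g(t').
\]
Consequently,
\[
 V+TVT-2T^2VT^2=\sum_jg_j(T)Vg_j(T)-g(T)Vg(T).
\]
We estimate each term separately. The left-hand side of \eqref{eq:jensen} is
then at most $\norm V\langle F(T)\xi,\xi\rangle$, where, by \eqref{eq:phih},
\[
 F(t)=\frac{\sum_jg_j(t)^2+g(t)^2}{(1+t^2)^2}
 =\varphi(h(t))+\frac{2g(t)^2}{(1+t^2)^2}\,.
\]
In Appendix \ref{app:tangent} we verify that
\begin{equation}\label{eq:tangent}
 F(t)\le\varphi(h(s))+\varphi'(h(s))\bigl(h(t)-h(s)\bigr),\qquad |t|\le1.
\end{equation}
By the choice of $s$ this yields
$\langle F(T)\xi,\xi\rangle\le\varphi(h(s))$.
\end{proof}

\begin{theorem}\label{thm:a}
Assume Hypothesis \ref{hyp}. If $v\le\fc=\frac2\pi\arctan\sqrt2$, then
\[
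 \theta\le\frac\pi2v.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:red} and Remark \ref{rem:rat} we may assume that $A$ is a
matrix with rational eigenvalues. We first show that
\begin{equation}\label{eq:alt}
 \theta<\arctan\sqrt2\quad\text{implies}\quad\theta\le\frac\pi2v.
\end{equation}

With respect to $\cH=\Ran P\oplus\Ran P^\perp$, write
\[
 A=\begin{pmatrix}A_0&0\\0&A_1\end{pmatrix},\quad
 V=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\quad
 T:=\frac1{\sqrt2}\begin{pmatrix}0&-\ii X^*\\ \ii X&0\end{pmatrix}.
\]
Then $\norm T=\tan\theta/\sqrt2<1$. The invariance of the graph of $X$ under
$A+V$ is expressed by the Riccati equation $XA_0-A_1X=B^*-XBX$, that is,
\[
 \ii[A,T]=\frac1{\sqrt2}(V+2TVT).
\]
The matrix $H=h(T)=2TD$ is Hermitian and off-diagonal, and
$\norm H=h(\norm T)<1$. From $[A,D]=-D(T[A,T]+[A,T]T)D$ we get
\[
 \ii[A,H]=2\ii D\bigl([A,T]-T[A,T]T\bigr)D
 =\sqrt2\,D(V+TVT-2T^2VT^2)D.
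\]
By Lemma \ref{lem:jensen}, Corollary \ref{cor:bohr} applies with
$\psi=\sqrt2\,\varphi$. In view of \eqref{eq:phih} it gives
\[
 \frac\pi2v\ge\int_0^{\norm T}\frac{h'(t)\,dt}{\sqrt2\,\varphi(h(t))}
 =\int_0^{\norm T}\frac{\sqrt2\,dt}{1+2t^2}
 =\arctan\bigl(\sqrt2\,\norm T\bigr)=\theta.
\]
This proves \eqref{eq:alt}.

We finish with a continuity argument, as in \cite{S14}. Let $\theta(\tau)$ be
the angle for the perturbation $\tau V$, $0\le\tau\le1$. It is continuous in
$\tau$, and $\theta(0)=0$. If $v<\fc$, then by \eqref{eq:alt} it omits the
nonempty interval $(\frac\pi2v,\arctan\sqrt2)$, so that
$\theta(1)\le\frac\pi2v$. For $v=\fc$, apply this to $\tau V$ and let
$\tau\uparrow1$.
\end{proof}

\section{Simple eigenvalues}\label{sec:simple}

We now treat the whole range $v<\frac{\sqrt3}2$ under the following
assumption.

\begin{hypothesis}\label{hyp:simple}
In addition to Hypothesis \ref{hyp}, let each of the sets $\omega$ and $\Omega$
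consist of simple eigenvalues at mutual distance at least $2$. Let $e_x$,
$x\in\spec(A)$, be normalized eigenvectors of $A$, and put
$\kappa=\tan\frac{\pi v}2$.
\end{hypothesis}

For a vector $u$ we write $u_x=\langle u,e_x\rangle$. The main step is an
estimate for a single eigenvector of $A+V$.

\begin{lemma}[Diagonal dominance]\label{lem:dom}
Assume Hypothesis \ref{hyp:simple} with $\dim\cH<\infty$ and $v>0$. Let
$x\in\omega$, and let $u$ be an eigenvector of $A+V$ with eigenvalue in
$[x-\delta,x+\delta]$. Then
\begin{equation}\label{eq:dom}
 \kappa\sum_{y\in\omega\setminus\{x\}}|u_y|+\sum_{y\in\Omega}|u_y|
 \le\kappa\,|u_x|.
\end{equation}
\end{lemma}

\begin{proof}
After a translation, $x=0$ and $(A+V)u=\lambda u$ with
$|\lambda|\le\delta<\frac12$. Put $r=\sqrt{v^2+\lambda^2}$. Since
$v^2=\delta^2+\delta>3\delta^2$, we have
\[
 2|\lambda|<r<1.
\]
We write the eigenvalue equation as
\[
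 (A-2\lambda P)u=-(V+\lambda J)u.
\]
Because $V$ and $J$ anticommute, $(V+\lambda J)^2=V^2+\lambda^2\le r^2$. Hence
$\norm{(A-2\lambda P)u}\le r\norm u$, which reads
\begin{equation}\label{eq:quad}
 \sum_{y\ne0}q_y|u_y|^2\le(r^2-4\lambda^2)|u_0|^2,\qquad
 q_y=\begin{cases}(y-2\lambda)^2-r^2,&y\in\omega,\\
 y^2-r^2,&y\in\Omega.\end{cases}
\end{equation}

On either side of the origin, the $k$-th point of $\omega\setminus\{0\}$ has
modulus at least $2k$, and the $k$-th point of $\Omega$ has modulus at least
$2k-1$. So $q_y>0$ for $y\neq0$, and $q_y$ does not increase if the points are
moved to these extreme positions. The partial fraction expansion of the
cotangent gives
\[
 \sum_{n\in2\Z}\frac1{(n-a)^2-r^2}=\frac{c}{\cos\pi r-\cos\pi a},
 \qquad c:=\frac{\pi\sin\pi r}{2r}>0.
\]
Taking $a=2\lambda$ and $a=1$, we obtain
\begin{align*}
 S_0&:=\sum_{y\in\omega\setminus\{0\}}\frac1{q_y}
 \le\frac1{r^2-4\lambda^2}-\frac{c}{\cos2\pi\lambda-\cos\pi r}\,,\\
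 S_1&:=\sum_{y\in\Omega}\frac1{q_y}\le\frac{c}{1+\cos\pi r}\,.
\end{align*}

In Appendix \ref{app:cos} we show that
\begin{equation}\label{eq:cos}
 \cos\frac{\pi v}2\,\cos\pi\lambda
 \le\cos\Bigl(\frac\pi2\sqrt{v^2+\lambda^2}\Bigr),
 \qquad 0\le v\le\frac{\sqrt3}2,\quad|\lambda|\le\frac12.
\end{equation}
Squaring gives $1+\cos2\pi\lambda\le(1+\kappa^2)(1+\cos\pi r)$, and therefore
\[
 0<\cos2\pi\lambda-\cos\pi r\le\kappa^2(1+\cos\pi r).
\]
It follows that $\kappa^2S_0+S_1\le\kappa^2/(r^2-4\lambda^2)$. By the
Cauchy--Schwarz inequality and \eqref{eq:quad}, the square of the left-hand
side of \eqref{eq:dom} is at most
\[
 (\kappa^2S_0+S_1)\sum_{y\ne0}q_y|u_y|^2\le\kappa^2|u_0|^2.\qedhere
\]
\end{proof}

This lemma bounds the absolute row and column sums of the angular operator,
and hence also its norm.

\begin{theorem}\label{thm:b}
Assume Hypothesis \ref{hyp:simple}. Then
\[
 \theta\le\frac\pi2v.
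\]
Moreover, the entries $X_{yx}=\langle Xe_x,e_y\rangle$ of the angular operator
satisfy
\begin{equation}\label{eq:schur}
 \sup_{x\in\omega}\sum_{y\in\Omega}|X_{yx}|\le\tan\frac{\pi v}2
 \quad\text{and}\quad
 \sup_{y\in\Omega}\sum_{x\in\omega}|X_{yx}|\le\tan\frac{\pi v}2\,.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $v>0$. First let $\dim\cH<\infty$. The intervals
$[x-\delta,x+\delta]$, $x\in\spec(A)$, are disjoint, and by \eqref{eq:encl}
they cover $\spec(A+\tau V)$ for $0\le\tau\le1$. By continuity, each contains
exactly one eigenvalue of $A+V$, counted with multiplicity. Let $u^x$ be a
corresponding eigenvector. The vectors $u^x$, $x\in\omega$, form a basis of
$\Ran Q$.

Let $\norm{\cdot}_1$ be the $\ell^1$-norm with respect to the basis $(e_x)$.
For $f=\sum_{x\in\omega}c_xu^x$, the triangle inequality and Lemma
\ref{lem:dom} give
\begin{align*}
 \kappa\norm{Pf}_1
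 &\ge\sum_{x\in\omega}|c_x|\,\kappa
 \Bigl(|u^x_x|-\sum_{y\in\omega\setminus\{x\}}|u^x_y|\Bigr)\\
 &\ge\sum_{x\in\omega}|c_x|\sum_{y\in\Omega}|u^x_y|\ge\norm{P^\perp f}_1.
\end{align*}
In particular, $P$ is injective on $\Ran Q$. Since $P$ and $Q$ have the same
rank, $\Ran Q$ is the graph of an operator $X$, and $X$ satisfies the first
inequality in \eqref{eq:schur}. Exchanging $\omega$ and $\Omega$ replaces $X$
by $-X^*$ and gives the second one. By the Schur test $\norm X\le\kappa$, that
is, $\theta\le\frac\pi2v$.

In general, the restrictions of $A$ in Lemma \ref{lem:red} inherit Hypothesis
\ref{hyp:simple}, so again $\theta\le\frac\pi2v$. The projections $\chi(B_n)$
from that lemma tend strongly to $Q$, and their compressions to $\Ran P$ are
bounded below by $\cos^2\frac{\pi v}2$. By \eqref{eq:X} their angular
operators tend strongly to $X$. Now \eqref{eq:schur} follows from Fatou's
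lemma.
\end{proof}

\begin{remark}
A standard example with interlacing spectra is the harmonic oscillator
$A=-\frac{d^2}{dx^2}+x^2$ in $L^2(\R)$, with $P$ the projection onto the even
functions, cf.\ \cite{AMS}. Here $d=2$, and multiplication by a bounded real
odd function $q$ is off-diagonal. Theorem \ref{thm:b} gives
$\theta\le\frac\pi4\norm q_\infty$ whenever $\norm q_\infty<\sqrt3$.
\end{remark}

\section{Optimality and the remaining range}\label{sec:opt}

The following example modifies the one in \cite[Proposition 5.4]{MS}. The
linear phase used there is replaced by a periodic one, which makes the
perturbation bounded and off-diagonal.

\begin{proposition}\label{prop:sharp}
For every $v\in[0,\frac{\sqrt3}2)$ there are $A$ and $V$ satisfying Hypothesis
\ref{hyp:simple} with $\norm V=v$ and $\theta=\frac\pi2v$. The bounds in
Theorems \ref{thm:a} and \ref{thm:b} cannot be improved in the class of finite
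matrices either.
\end{proposition}

\begin{proof}
Let $A=-\ii\frac d{dx}$ in $L^2(\R/2\pi\Z)$, $\omega=2\Z$ and $\Omega=2\Z+1$.
Then $J$ is the translation by $\pi$. Let $y$ be the $2\pi$-periodic function
with $y(x)=v(\frac\pi2-|x|)$ for $|x|\le\pi$, and let $V$ be the multiplication
by $y'$. Then $\norm V=v$, and $y(x+\pi)=-y(x)$ implies $JV=-VJ$. Since
$A+V=e^{-\ii y}Ae^{\ii y}$, we have
\[
 2Q-I=e^{-\ii y}Je^{\ii y}=e^{-2\ii y}J.
\]
Hence $\norm{P-Q}=\frac12\sup|1-e^{-2\ii y}|=\sin\frac{\pi v}2$. The assertion
on matrices follows from Lemma \ref{lem:red}.
\end{proof}

To cover arbitrary spectra for $v>\fc$, we record what Corollary
\ref{cor:bohr} gives without the off-diagonal structure. The use of the
reflection $2Q-I$ goes back to Davis and Kahan \cite[Section 7]{DK}.

\begin{lemma}\label{lem:general}
Let $A$ and $V$ be Hermitian matrices with $\spec(A)=\omega\cup\Omega$,
$\dist(\omega,\Omega)\ge d$ and $\norm V<d/2$. Then \eqref{eq:main} holds,
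whether or not $V$ is off-diagonal.
\end{lemma}

\begin{proof}
We may assume that $d=1$ and, as in Remark \ref{rem:rat}, that the eigenvalues
of $A$ are rational. Put $K=2Q-I$, $W=KJ$ and $H=(W-W^*)/(2\ii)$. Then $W$ is
unitary, $JH=-HJ$, and $W+W^*=2I-4(P-Q)^2$. If $\theta<\frac\pi4$, it follows
that $\norm H=\sin2\theta<1$.

Let $\xi$ be a unit vector and put $\zeta=\ii[A,W]\xi=\ii[K,V]J\xi$, so that
$\norm\zeta\le2\norm V$. As $W^*[A,W]$ is Hermitian,
$\Re\langle\zeta,W\xi\rangle=0$. With
$p=\langle H\xi,\xi\rangle=\Re\langle W\xi,\ii\xi\rangle$ we obtain
\[
 |\langle\ii[A,H]\xi,\xi\rangle|=|\Re\langle\zeta,\ii\xi-pW\xi\rangle|
 \le2\norm V\sqrt{1-p^2}.
\]
By Corollary \ref{cor:bohr} with $\psi(p)=2\sqrt{1-p^2}$, the inequality
$\theta<\frac\pi4$ implies $\theta\le\frac\pi2\norm V$. Since
$\frac\pi2\norm V<\frac\pi4$, the continuity argument from the proof of Theorem
\ref{thm:a} applies.
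\end{proof}

\begin{proposition}\label{prop:rest}
Under Hypothesis \ref{hyp} one has
\[
 \theta\le\frac\pi2\sqrt{v^2+\tfrac14}<\frac\pi2\,.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:red} we may assume that $\dim\cH<\infty$. Split $\spec(A)$
into consecutive groups $C_j$, contained in $\omega$ for even $j$ and in
$\Omega$ for odd $j$. Put $\varepsilon^+_j=(-1)^{\lfloor j/2\rfloor}$,
$\varepsilon^-_j=(-1)^{\lceil j/2\rceil}$, and
\[
 J_\pm=\sum_j\varepsilon_j^\pm\,\EE_A(C_j),\qquad
 K_\pm=\sum_j\varepsilon_j^\pm\,\EE_{A+V}\bigl(\cO_{1/2}(C_j)\bigr).
\]
These matrices are unitary, with $J_+J_-=J$ and $K_+K_-=2Q-I$.

The passage from $A$ to $A_\pm=A\pm\frac12J$ shifts the groups by $\frac12$ in
alternating directions and keeps their order. It enlarges to at least $2$ the
gaps at which $\varepsilon_j^\pm$ changes sign. Furthermore,
$A+V=A_\pm+(V\mp\frac12J)$, where $V\mp\frac12J$ has norm
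$r=(v^2+\frac14)^{1/2}<1$, and $\cO_{1/2}(C_j)$ lies in the open
$1$-neighborhood of the shifted group. Thus Lemma \ref{lem:general} with $d=2$
gives $\norm{J_\pm-K_\pm}\le2\sin\frac{\pi r}4$.

This means that for every unit vector $\xi$ the spherical distance from
$J_\pm\xi$ to $K_\pm\xi$ is at most $\frac\pi2r$. Passing through $K_+J_-\xi$,
we see that the spherical distance from $J_+J_-\xi$ to $K_+K_-\xi$ is at most
$\pi r$. Hence $2\norm{P-Q}\le2\sin\frac{\pi r}2$.
\end{proof}

\begin{remark}
Let $\theta_{\max}(v)$ be the supremum of $\theta$ under Hypothesis \ref{hyp}
for given $v$. We have shown that
\begin{align*}
 \theta_{\max}(v)&=\frac\pi2v&&\text{for }0\le v\le\fc,\\
 \frac\pi2v\le\theta_{\max}(v)&\le\frac\pi2\sqrt{v^2+\tfrac14}
 &&\text{for }\fc<v<\frac{\sqrt3}2.
\end{align*}
The integrand in \eqref{eq:MS} exceeds $1$ for $\tau>0$, so \eqref{eq:main} is
strictly stronger than \eqref{eq:MS}. At $v=0.6$, for instance, \eqref{eq:MS}
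gives about $72^\circ$, whereas the exact value is $54^\circ$.

The exact value of $\theta_{\max}(v)$ for $v>\fc$ remains open. By Theorem
\ref{thm:b}, an example with $\theta>\frac\pi2v$ would need a multiple
eigenvalue of $A$, or two points of the same spectral part at distance less
than $2$.
\end{remark}

\appendix

\section{Proof of inequality \eqref{eq:tangent}}\label{app:tangent}

Put $p=h(t)$ and $p_0=h(s)$. The tangent to $\sqrt{1-p^2}$ at $p_0$ exceeds
this function by
\[
 \frac{1-pp_0}{\sqrt{1-p_0^2}}-\sqrt{1-p^2}=\frac{2(t-s)^2}{(1+t^2)(1-s^2)}\,.
\]
The tangent to $-\frac12(1-p^2)$ lies below that function by
$\frac12(p-p_0)^2$, where
\[
 p-p_0=\frac{2(t-s)(1-ts)}{(1+t^2)(1+s^2)}\,.
\]
Moreover, $g(t)=(t-s)(2t+s)/\sqrt m$ and $m=(1-s^2)(2+s^2)$. Hence the
right-hand side of \eqref{eq:tangent} minus the left-hand side equals
$(t-s)^2(1+t^2)^{-2}R$ with
\[
 R=\frac{3(1+t^2)}{1-s^2}-\frac{2(1-ts)^2}{(1+s^2)^2}-\frac{2(2t+s)^2}{m}\,.
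\]
The identity $(2t+s)^2=(2+s^2)(1+2t^2)-2(1-ts)^2$ turns this into
\[
 R=\frac{1-t^2}{1-s^2}+2(1-ts)^2\Bigl(\frac2m-\frac1{(1+s^2)^2}\Bigr).
\]
Both terms are nonnegative, since $|t|\le1$, $|s|<1$ and $0<m\le2$.

\section{Proof of inequality \eqref{eq:cos}}\label{app:cos}

We apply the product formula
\[
 \cos\frac{\pi z}2=\prod_{n=1,3,5,\dots}\Bigl(1-\frac{z^2}{n^2}\Bigr)
\]
with $z=v$, $z=2\lambda$ and $z=\sqrt{v^2+\lambda^2}$. All factors are
nonnegative, so it suffices to compare them one by one. For every $n\ge1$,
\[
 1-\frac{v^2+\lambda^2}{n^2}
 -\Bigl(1-\frac{v^2}{n^2}\Bigr)\Bigl(1-\frac{4\lambda^2}{n^2}\Bigr)
 =\frac{\lambda^2}{n^2}\Bigl(3-\frac{4v^2}{n^2}\Bigr)\ge0,
\]
because $v\le\frac{\sqrt3}2$.

\end{document}
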